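# Private device-to-device caching from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the memory–load tradeoff of Wan, Sun, Ji, Tuninetti and Caire for device-to-device caching with private demands. Blocks of files are read as polynomials over $\mathbb F_2$. Each user caches a secret directional derivative of these polynomials, and decoding is one application of the product rule. The proof uses no virtual users, leaders or random permutations, and it does not reconstruct omitted messages. It also proves more: the parameter $N(K-1)$ in the tradeoff can be lowered to $N+K-2$. We add a direct proof of the accompanying order-optimality theorem.

## 1. The problem and the results

### The model

We use the model of [1]. There are $N\ge2$ independent files $F_1,\dots,F_N$, each of $B$ uniform bits, and $K\ge2$ users. Let $N/K\le M\le N$. Write $[n]=\{1,\dots,n\}$, and let $\binom nr=0$ unless $0\le r\le n$.

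**Placement.** User $k$ stores a cache $Z_k$ with $H(Z_k)\le MB+o(B)$. It consists of private metadata and a function of that metadata and the files. A trusted server knows all the metadata but not the files. The demand vector $D\in[N]^K$ is independent of the files and caches taken together.

**Delivery.** The server learns $D$ and sends each user a query of $o(B)$ bits. User $k$ broadcasts $X_k$, which consists of its query and a function of its query and $Z_k$. Put $X=(X_1,\dots,X_K)$.

The pair $(M,R)$ is *achievable* if, as $B\to\infty$, one can arrange that $\sum_k H(X_k)\le RB+o(B)$ and that, for every $k$,

$$
H(F_{D_k}\mid X,Z_k,D_k)=o(B)\quad\text{(decoding)},\qquad
I(D;X,Z_k\mid D_k)=0\quad\text{(privacy)}.
$$

Let $R^\star(M)$ be the infimum of the achievable loads $R$. A scheme is *private against coalitions* if $I(D;X,Z_S\mid D_S)=0$ for every $S\subseteq[K]$.

### Previous results

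The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2]). *Let $U=N(K-1)$. Then $R^\star$ is at most the lower convex envelope of the points*

$$
\left(\frac{N+t-1}{K},\ \frac{\binom Ut-\binom{U-N}{t}}{\binom U{t-1}}\right),\qquad t\in[U+1].
$$

Theorem 3 of [1] adds that this envelope is within a factor $6$ of $R^\star$ when $N\ge K$ and $M\ge 2N/K$, and within a factor $12$ when $N<K$. Its proof, in [2], uses the converse of Yu, Maddah-Ali and Avestimehr [3].

The proof of Theorem A in [1] uses the virtual users of Wan and Caire [4], random permutations of subfiles and of users, and random leaders. Its privacy proof is deferred to [2].

The simplest route I know is that of the journal version [2], which also removes the trusted server. It has four layers:

1. Split the network into $K$ broadcast problems, one for each sender [5, 6].
2. Replace each receiver by $N$ virtual users whose demands are a random cyclic shift of $(1,\dots,N)$, following Kamath [7].
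3. Run the Maddah-Ali–Niesen scheme [8] for the $N(K-1)$ virtual users.
4. Choose a leader for each file and omit every message that involves no leader. Show that the omitted messages can be rebuilt, using the combinatorial cancellation identity of [9, Lemma 1].

The paper [2] also has a better scheme for $K=2$. In the related shared-link problem, Gurjarpadhye et al. [10] lowered the virtual-user parameter from $NK$ to $NK-K+1$. Other shared-link schemes appear in [11, 12].

### What is new

**Theorem 1.** *Let $U\ge N+K-2$ be an integer. Every convex combination of the points*

$$
(M,R)=\left(\frac NK\Big(1+\frac{(K-1)r}{U}\Big),\ \frac{\binom U{r+1}-\binom{U-N}{r+1}}{\binom Ur}\right),\qquad r=0,\dots,U,
\tag{1}
$$

*is achievable, with zero decoding error and with privacy against coalitions.*

Since $N(K-1)-(N+K-2)=(N-1)(K-2)\ge0$, we may take $U=N(K-1)$ and $r=t-1$. **This gives exactly Theorem A.**

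The whole proof is in Section 2 and uses only elementary algebra. It keeps the split by sender and the masking of demands by a one-time pad. The virtual users and layers 3 and 4 are replaced by the product rule and two counts of monomials. In particular, the term $\binom{U-N}{r+1}$, which previously came from the cancellation identity, is now the number of monomials that avoid $N$ given variables.

The freedom to take $U=N+K-2$ is, to my knowledge, also new. It never gives a worse envelope, and it can give a better one (Section 3). Section 4 proves the order-optimality theorem of [1] without citing a converse. Neither section is needed for Theorem A.

**Credit for ideas.** The split by sender is from [5, 6]. Masking demands by a one-time pad is from [7], and the binary pad used here follows Yan and Tuninetti [11]. The ring below is the exterior algebra over $\mathbb F_2$, and its product rule is the classical rule for contractions. Duursma, Li and Wang [13] used related multilinear algebra for storage codes.

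## 2. Proof of Theorem 1

### The algebra

Let

$$
A=\mathbb F_2[z_1,\dots,z_U]/(z_1^2,\dots,z_U^2).
$$

Its degree-$r$ part $A_r$ has the $\binom Ur$ squarefree monomials of degree $r$ as a basis. We use two consequences of $2=0$.

* Every linear form has square zero, because the cross terms cancel. So for *any* basis $w_1,\dots,w_U$ of $A_1$, the squarefree monomials of degree $r$ in the $w_u$ span $A_r$.
* The derivatives of $z_u^2$ vanish. So the partial derivatives are well defined on $A$, and every linear combination $\partial$ of them satisfies $\partial(fg)=(\partial f)g+f\,\partial g$.

**Lemma 2.** *Let $\partial$ be a nonzero linear combination of the partial derivatives, and let $\ell_1,\dots,\ell_N\in A_1$, where $N\le U$. Then*

$$
\dim \partial A_r\le\binom{U-1}{r-1},\qquad
\dim(\ell_1A_r+\dots+\ell_NA_r)\le\binom U{r+1}-\binom{U-N}{r+1}.
$$

*Proof.* On $A_1$, the map $\partial$ is a nonzero linear functional. Choose a basis with $\partial w_1=1$ and $\partial w_u=0$ for $u>1$. Then $\partial$ kills every squarefree monomial of degree $r$ except the $\binom{U-1}{r-1}$ that contain $w_1$.

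For the second bound, choose instead a basis such that all the $\ell_i$ lie in the span of $w_1,\dots,w_N$. Each element of $\sum_i\ell_iA_r$ is then a sum of squarefree monomials of degree $r+1$ that contain at least one of $w_1,\dots,w_N$. There are $\binom U{r+1}-\binom{U-N}{r+1}$ such monomials. ∎

### The scheme

Fix $r$, and suppose first that $B=K\binom Ur$.

**Keys and query.** The metadata of user $k$ is a uniform key $a_k\in\mathbb F_2^{N-1}$. The keys are independent of each other, of the files and of the demands. On demand vector $d$, the server sends every user the same query $q$, given by

$$
q_{k,i}=a_{k,i}+\delta_{i,d_k}\qquad(k\in[K],\ i\in[N-1]).
\tag{2}
$$

Here $\delta$ is the Kronecker delta.

Cut each file into $K$ blocks of $\binom Ur$ bits. User $j$ will deliver the $j$th blocks. The next three steps are carried out for every $j\in[K]$, and we suppress $j$ from the notation.

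Read the $j$th block of $F_i$ as a polynomial $f_i\in A_r$. Give $N+K-2$ of the variables the names $x_1,\dots,x_{N-1}$ and $y_k$, $k\in[K]\setminus\{j\}$.

**Placement.** User $j$ stores $f_1,\dots,f_N$. Each user $k\ne j$ stores $\partial_kf_1,\dots,\partial_kf_N$, where

$$
\partial_k=\frac{\partial}{\partial y_k}+\sum_{i<N}a_{k,i}\frac{\partial}{\partial x_i}.
$$

**Delivery.** From $q$, every user computes the linear forms

$$
\ell_i=x_i+\sum_{k\ne j}q_{k,i}\,y_k\quad(i<N),\qquad
\ell_N=\sum_{k\ne j}y_k+\sum_{i<N}\ell_i.
$$

User $j$ broadcasts $q$ and the single polynomial

$$
Y=\ell_1f_1+\dots+\ell_Nf_N.
$$

**Decoding.** User $j$ already has $f_{d_j}$. Let $k\ne j$. By (2),

$$
\partial_k\ell_i=a_{k,i}+q_{k,i}=\delta_{i,d_k}\quad(i<N),\qquad
\partial_k\ell_N=1+\sum_{i<N}\delta_{i,d_k}=\delta_{N,d_k}.
$$

The product rule therefore gives

$$
\boxed{\ \partial_kY=f_{d_k}+\sum_{i=1}^N\ell_i\,\partial_kf_i.\ }
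$$

User $k$ computes the left side from the broadcast and its key. It computes the sum on the right from the query and its cache. So it obtains $f_{d_k}$, and as $j$ varies it obtains all of $F_{d_k}$.

### Memory and load

The polynomial $\partial_kf_i$ lies in the space $\partial_kA_r$, which user $k$ knows from $a_k$. The polynomial $Y$ lies in the space $\sum_i\ell_iA_r$, which everyone knows from $q$. Fix in advance a basis of each such space, and store or send coordinates in that basis.

By Lemma 2, apart from keys and queries, each user stores at most

$$
N\binom Ur+(K-1)N\binom{U-1}{r-1}=\frac NK\Big(1+\frac{(K-1)r}U\Big)B
$$

bits. The users together send at most $K\big[\binom U{r+1}-\binom{U-N}{r+1}\big]$ bits. Dividing by $B$ gives (1).

For large $B$, cut the files into segments and apply the scheme to each segment, always with the same keys and query. Using different values of $r$ on suitable fractions of each file gives any convex combination of the points (1). Keys, queries and rounding cost $O(1)$ bits.

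### Privacy

Let $S\subseteq[K]$, and condition on $D=d$. By (2), $q$ is uniform and independent of the library $F$, whatever $d$ is.

The broadcasts are functions of $(F,q)$. The cache $Z_k$ is a function of $(F,a_k)$, and (2) expresses $a_k$ in terms of $(q,d_k)$. Hence $(X,Z_S)$ is a fixed function of $(F,q,d_S)$. Its conditional law therefore depends on $d$ only through $d_S$, which means that $I(D;X,Z_S\mid D_S)=0$.

This proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

**The trusted server is unnecessary.** User $k$ can compute and announce its own row of $q$. So Theorem 1 also holds in the model of [2].

**Uncoded placement.** Theorem A does not restrict the placement, but the schemes of [1, 2] store plain bits of the files, whereas ours stores sums of bits. For $U=N(K-1)$, the same proof also gives this extra property.

Identify $[N]$ with $\mathbb Z_N$, and name the variables $x_{k,c}$, for $k\ne j$ and $c\in\mathbb Z_N$. Take $a_k$ uniform in $\mathbb Z_N$, and set

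$$
q_k=a_k-d_k,\qquad \partial_k=\frac{\partial}{\partial x_{k,a_k}},\qquad \ell_i=\sum_{k\ne j}x_{k,\,q_k+i}.
$$

Again $\partial_k\ell_i=\delta_{i,d_k}$, the query is uniform, and $(q,d_k)$ determines $a_k$. These are the only properties of the choices that Section 2 used. Now $\partial_kf_i$ is just a list of some coefficients of $f_i$, so the placement is uncoded. This choice is Kamath's cyclic shift [7] written with polynomials.

**The shared-link problem.** Suppose a single server holds the library and broadcasts to all $K$ users. Use one block per file and a variable $y_k$ for every $k\in[K]$. Section 2 then gives memory $Nr/U$ and the load in (1), privately against coalitions, for every $U\ge N+K-1$. The case $U=NK-K+1$ is the tradeoff of [10, Theorem 2].

**Dependence on $U$.** Let $R_U(M)$ be the lower convex envelope of the points (1).

**Lemma 3.** *Let $U\ge N+K-2$, and define $p\in[0,1]$ by $M=\frac NK(1+(K-1)p)$. Then*

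$$
R_U(M)\le R_{U+1}(M)\qquad\text{and}\qquad R_U(M)\le\sum_{i=1}^N(1-p)^i.
$$

*Proof.* Count the $(r+1)$-subsets of $[U]$ that meet $[N]$ by their least element. This gives

$$
\binom U{r+1}-\binom{U-N}{r+1}=\sum_{i=1}^N\binom{U-i}r.
$$

So, for a uniform $r$-subset $T$ of $[U]$, the point (1) equals

$$
\left(\frac NK\big(1+(K-1)\Pr[1\in T]\big),\ \sum_{i=1}^N\Pr\big[T\cap[i]=\emptyset\big]\right).
\tag{3}
$$

Now let $T\subseteq[U]$ have any permutation-invariant law. Conditioning on $|T|$ shows that (3) is a convex combination of the points (1).

For the first inequality, let $T$ be the intersection of $[U]$ with a uniform $r$-subset of $[U+1]$. Since $N\le U$, the pair (3) is then the point (1) with parameter $U+1$. For the second, put each element in $T$ independently with probability $p$. ∎

Thus $U=N+K-2$ is the best choice. For example, take $N=K=3$ and $M=2$. Theorem A gives load $3/4$, with $60$ pieces per file. Theorem 1 with $U=4$ and $r=2$ gives load $2/3$, with $18$ pieces.

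## 4. Order optimality

For the lower bound, every demand vector must be served. Formally, the law of $D$ has full support and does not depend on $B$.

**Theorem 4.** *Let $U\ge N+K-2$ and $N/K\le M\le N$.*

1. *If $M\ge2N/K$ or $K\ge N+2$, then $R_U(M)\le6R^\star(M)$.*
2. *If $K=N+1$, then $R_U(M)\le12R^\star(M)$.*

With $U=N(K-1)$, this contains [1, Theorem 3]. It improves the factor $12$ there to $6$ whenever $K\ge N+2$.

We use a cut-set bound that combines two known ideas: averaging over the requested files, as in [14], and discounting the receivers' own transmissions, as in [5, 15].

**Lemma 5.** *For each integer $s$ with $1\le s\le\min(N,K-1)$,*

$$
R^\star(M)\ge\frac{Ks}{K-s}\Big(1-\frac{sM}N\Big).
$$

*Proof.* Consider a scheme achieving $(M,R)$. By privacy, the law of $X$ given $D=d$ depends only on $d_1$, and also only on $d_2$. It is therefore the same for all $d$.

Let $S$ consist of $s$ users with the largest values of $H(X_k)$. Then

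$$
\sum_{k\notin S}H(X_k)\le(1-s/K)RB+o(B).
$$

The numbers $h_i=H(F_i\mid Z_S,F_1,\dots,F_{i-1})$ sum to $H(F\mid Z_S)$, which is at least $(N-sM)B-o(B)$. Let $J$ index the $s$ largest of them. By the chain rule, and because conditioning does not increase entropy,

$$
H(F_J\mid Z_S)\ge\sum_{i\in J}h_i\ge s(1-sM/N)B-o(B).
$$

Fix a demand vector $d$ in which the users of $S$ request all the files of $J$. Since $\Pr[D=d]$ is a positive constant, decoding gives $H(F_J\mid X,Z_S,D=d)=o(B)$. For $k\in S$, the message $X_k$ is determined by $Z_S$ and a query of $o(B)$ bits. Therefore

$$
\begin{aligned}
H(F_J\mid Z_S)&=H(F_J\mid Z_S,D=d)\\
&\le H(X\mid Z_S,D=d)+o(B)\\
&\le\sum_{k\notin S}H(X_k)+o(B).
\end{aligned}
$$

Combine the three displays, divide by $B$, and let $B\to\infty$. ∎

*Proof of Theorem 4.* Since $R_U(N)=0$, we may assume that $m=N/M>1$. Lemma 3 gives $R_U(M)\le N$. For $m<K$, it also gives

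$$
R_U(M)\le\frac{1-p}p=g(m),\qquad\text{where } g(m)=\frac{K(m-1)}{K-m}.
$$

Put $m_0=\min(K/2,\,N+1)$. We claim that

$$
g(m)\le6R^\star(N/m)\qquad\text{for }1<m\le m_0.
\tag{4}
$$

Choose the integer $s$ with $2s-1<m\le2s+1$. Then $1\le s<m$, so $s\le\min(N,K-1)$. Lemma 5 and $K\ge2m$ give

$$
\frac{g(m)}{R^\star(N/m)}\le\frac{m(m-1)}{s(m-s)}\cdot\frac{K-s}{K-m}\le\frac{(m-1)(2m-s)}{s(m-s)}.
$$

The function $(m-1)(2m-s)-6s(m-s)$ is convex in $m$. It equals $-4(s-1)$ at $m=2s-1$ and $-2s$ at $m=2s+1$. So it is nonpositive between these points. This proves (4), and hence the theorem for $m\le m_0$.

Now let $m>m_0$. Since $R^\star$ is nonincreasing, (4) gives $6R^\star(M)\ge g(m_0)$ whenever $m_0>1$. We compare this with $R_U(M)\le N$.

* If $m_0=N+1$, then $g(m_0)\ge N$, which gives the factor $6$.
* Otherwise $m_0=K/2$, so $M<2N/K$. The hypotheses then force $K\ge N+1\ge3$, and $g(m_0)=K-2$. This is at least $N$ if $K\ge N+2$, and at least $N/2$ if $K=N+1$. These give the factors $6$ and $12$. ∎

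Remark 1 of [1] also announces a separate converse from [2], for uncoded placement with colluding users. We neither use nor reprove that converse.
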